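\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,stmaryrd,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Inner Bounds for Distributed Secret Sharing over a Public Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Chou's model of secret sharing, in which several sub-dealers and participants observe correlated random variables and the sub-dealers communicate over a public channel. We give a short, self-contained proof of its main achievability theorem, the inner bound for arbitrary access structures. Reliability, strong security, and uniformity all follow from one inequality: the entropy of independently hashed sources is at least the value of a minimum cut, up to a vanishing term. The proof needs no typical sets, variational distance, or smoothing. We then show that the two inner bounds for the all-or-nothing access structure, which were originally obtained with two further coding schemes, follow from the general bound by the chain rule. This also removes a positivity hypothesis from the second of these bounds and extends it to any number of sub-dealers.
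\end{abstract}

\section{Introduction}

Suppose that $D$ sub-dealers and $L$ participants each observe one component of a memoryless source. Every sub-dealer computes a secret and a public message from its observation. An authorized set of participants must recover all the secrets from its observations and the messages, and an unauthorized set must learn almost nothing about them. Chou~\cite{Chou} introduced this model as a version of secret sharing~\cite{Shamir,Blakley} that does not presuppose secure channels.

The main achievability theorem for the model is an inner bound for arbitrary access structures~\cite[Th.~1]{Chou}. Its proof analyzes random binning twice. Reliability comes from a typicality decoder, and security comes from a truncated variance computation followed by continuity of entropy. Two more inner bounds concern the all-or-nothing access structure. One~\cite[Th.~3]{Chou} is proved with $2^D+1$ nested binnings per sub-dealer, a distributed leftover hash lemma, and a simultaneous smoothing of min-entropies. The other~\cite[Th.~5]{Chou} adds an initialization phase and encrypts part of the communication.

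We obtain all three bounds from a single question: how much entropy survives when each sub-dealer hashes its observation? Given side information $Z$, the hashes of a set $\cS$ of sub-dealers carry at most $H(Y_\cS|Z)$ bits per symbol, and the remaining hashes carry at most their total rate. We call this sum the value of the cut $\cS$. Jensen's inequality shows that random hashing attains the smallest cut. If that cut contains every sub-dealer, then the hashes lose nothing, which gives reliability. If it is empty, then the hashes are uniform and independent of $Z$, which gives security.

The proof has the following features.
\begin{enumerate}[(i)]
\item One estimate, Lemma~\ref{lem:cut}, replaces both analyses of random binning. It is stated in Shannon entropy, as are the security and uniformity requirements, so no conversion between criteria is needed. No coding theorem is invoked.
\item The whole stated region is covered. This includes sources for which the rate constraints cannot be made strict, a case that the rate choice in~\cite{Chou} does not reach.
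\item The all-or-nothing bounds need no coding scheme of their own. Both follow from one choice of communication rates in the general bound.
\end{enumerate}

\subsection{Related work}

The model, the rate regions, and the converse are due to Chou~\cite{Chou}. We also keep the encoders of~\cite[Th.~1]{Chou}, which are random binnings as in Cover's proof~\cite{Cover} of the Slepian--Wolf theorem~\cite{SW}. Only the analysis and the decoder change. A recent single-dealer extension~\cite{MC} still follows the typicality and variance analysis.

The shortest route to the general inner bound that we know in the literature combines two separately proved results. The first is the Slepian--Wolf theorem. The second is a theorem on the near-uniformity of distributed bin indices, given in variational distance by Yassaee, Aref, and Gohari~\cite[Th.~1]{OSRB} and by Yang~\cite{Yang}, and in R\'enyi divergence by Zhou~\cite[Lem.~1]{Zhou}. Both results require strict rate inequalities. They correspond to the two extreme cuts in Lemma~\ref{lem:cut}.

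The ingredients of Lemma~\ref{lem:cut} are known. For one source and the empty cut, the lemma is the memoryless case of Hayashi's privacy amplification bound~\cite[Th.~1]{Hayashi}, which refines~\cite{BBCM}. We borrow from that work the use of Jensen's inequality together with $\ln(1+t)\leq t^s/s$. Similar Jensen steps appear in~\cite{HK,YAG}. For one source and the full cut, Tan and Hayashi~\cite{TH} study Slepian--Wolf coding through the entropy that remains after hashing. Sorting candidate sequences by the components in which they are correct goes back to~\cite{Cover}. Our contribution is to run this argument once, for an arbitrary minimum cut, so that it yields every requirement of the model, and to reduce the all-or-nothing bounds to the general one.

\subsection{Paper organization}

Sections~\ref{sec:not} and~\ref{sec:prob} fix the notation and the model, and Section~\ref{sec:res} lists the results. The new proofs are in Section~\ref{sec:ach} and the Appendix. For completeness, Sections~\ref{sec:conv} and~\ref{sec:cap} recall the converse and deduce the capacity results of~\cite{Chou}. Section~\ref{sec:concl} concludes.

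\section{Notation}\label{sec:not}

We write $\log$ for the base-$2$ logarithm and $\llbracket 1,a\rrbracket\triangleq\{1,\dots,\lceil a\rceil\}$. A set used as a subscript denotes a tuple for random variables, as in $Y_\cS\triangleq(Y_d)_{d\in\cS}$, and a sum for rates, as in $R_\cS\triangleq\sum_{d\in\cS}R_d$. We abbreviate $(Y_1,\dots,Y_{d-1})$ as $Y_{1:d-1}$. Asymptotic notation refers to $n\to\infty$. Note that $\log\lceil 2^{nr}\rceil=nr+o(1)$ for every fixed $r\geq0$.

\section{Problem statement}\label{sec:prob}

Let $\cD\triangleq\llbracket1,D\rrbracket$ and $\cL\triangleq\llbracket1,L\rrbracket$. Let $(X_\cL^n,Y_\cD^n)$ consist of $n$ independent copies of a tuple $(X_\cL,Y_\cD)$ with finite alphabet. Participant $l$ holds $X_l^n$ and Sub-dealer $d$ holds $Y_d^n$. Fix non-empty families $\bA$ and $\bU$ of subsets of $\cL$, the authorized and the unauthorized sets. In~\cite{Chou}, $\bA$ is monotone and $\bU$ is usually its complement, but we use neither property.

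\begin{defn}
In a strategy of length $n$ with rates $(R_d)_{d\in\cD}\in\mathbb{R}_+^D$, Sub-dealer $d$ publishes a message $M_d\triangleq f_d(Y_d^n)$ and computes a secret $S_d\triangleq g_d(Y_d^n)\in\llbracket1,2^{nR_d}\rrbracket$. Each $\cA\in\bA$ computes an estimate $\widehat S_\cD(\cA)$ of $S_\cD$ from $(M_\cD,X_\cA^n)$. All these maps are deterministic. We denote by $N$ the size of the alphabet of $S_\cD$.
\end{defn}

\begin{defn}
A rate tuple is achievable if some sequence of strategies with these rates satisfies, for all $\cA\in\bA$ and $\cU\in\bU$,
\begin{align}
\mathbb{P}[\widehat S_\cD(\cA)\neq S_\cD]&\to0 &&\text{(reliability)},\label{eq:rel}\\
I(S_\cD;M_\cD X_\cU^n)&\to0 &&\text{(strong security)},\label{eq:sec}\\
\log N-H(S_\cD)&\to0 &&\text{(uniformity)}.\label{eq:uni}
\end{align}
The capacity region $\mathcal{C}(\bA,\bU)$ is the closure of the set of achievable tuples.
\end{defn}

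The left-hand sides of \eqref{eq:sec} and \eqref{eq:uni} are non-negative. Adding them shows that the two conditions together are equivalent to
\begin{equation}\label{eq:index}
\log N-H(S_\cD|M_\cD X_\cU^n)\to0.
\end{equation}
This quantity is the security index of~\cite{CN}.

\begin{rem}
The closure is implicit in~\cite{Chou}, where the coding schemes operate at strict inequalities, and it cannot be omitted. Let $D=L=1$, $\bA=\{\{1\}\}$, $\bU=\{\emptyset\}$, and let $X_1=Y_1$ be a biased bit with entropy $h\in(0,1)$. The inner bound below contains the rate $h$. There are at most $2^{nh-\sqrt n}$ sequences of probability at least $2^{-nh+\sqrt n}$, and by the central limit theorem their total probability stays bounded away from zero. By Pinsker's inequality, \eqref{eq:uni} therefore fails at rate exactly $h$.
\end{rem}

\section{Results}\label{sec:res}

\subsection{General access structures}

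The main theorem is the following.

\begin{thm}[Inner bound {\cite[Th.~1]{Chou}}]\label{th:in}
Let $(R_d)_{d\in\cD}$ and $(R'_d)_{d\in\cD}$ be non-negative. Assume that, for all $\cS\subseteq\cD$, $\cA\in\bA$, and $\cU\in\bU$,
\begin{align}
R'_\cS&\geq H(Y_\cS|Y_{\cS^c}X_\cA),\label{eq:A}\\
R_\cS+R'_\cS&\leq H(Y_\cS|X_\cU).\label{eq:U}
\end{align}
Then $(R_d)_{d\in\cD}\in\mathcal{C}(\bA,\bU)$.
\end{thm}
\begin{proof}
Given in Section~\ref{sec:pin}.
\end{proof}

\begin{thm}[Outer bound {\cite[Ths.~2 and~4]{Chou}}]\label{th:out}
Every tuple in $\mathcal{C}(\bA,\bU)$ satisfies $R_\cS\leq I(Y_\cS;X_\cA Y_{\cS^c}|X_\cU)$ for all $\cS\subseteq\cD$, $\cA\in\bA$, and $\cU\in\bU$.
\end{thm}
\begin{proof}
Given in Section~\ref{sec:conv}.
\end{proof}

\subsection{All-or-nothing access structure}

Here $\bA=\{\cL\}$, and $\bU$ consists of the proper subsets of $\cL$.

\begin{thm}[Inner bounds]\label{th:aon}
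A non-negative tuple $(R_d)_{d\in\cD}$ belongs to $\mathcal{C}(\bA,\bU)$ if
\begin{equation}\label{eq:joint}
R_\cS\leq\min_{\cU\subsetneq\cL}I(Y_\cS;X_\cL|X_\cU),\quad\forall\cS\subseteq\cD,
\end{equation}
or if, for some numbering of the sub-dealers,
\begin{equation}\label{eq:succ}
R_d\leq\min_{\cU\subsetneq\cL}I(Y_d;X_\cL|Y_{1:d-1}X_\cU),\quad\forall d\in\cD.
\end{equation}
\end{thm}
\begin{proof}
Given in Section~\ref{sec:paon}.
\end{proof}

Region \eqref{eq:joint} is that of~\cite[Th.~3]{Chou}. For $D=2$, its union with the two regions \eqref{eq:succ} is the region of~\cite[Th.~5]{Chou}. That theorem assumes $I(Y_d;X_\cL|X_\cU)>0$ for all $d$ and all $\cU\subsetneq\cL$, which is not needed here.

\begin{cor}[{\cite[Th.~6]{Chou}}]\label{cor:one}
For $D=1$, the largest rate in $\mathcal{C}(\bA,\bU)$ is $\min_{\cU\subsetneq\cL}I(Y_1;X_\cL|X_\cU)$.
\end{cor}

\subsection{Threshold access structures with pairwise keys}

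\begin{cor}[{\cite[Th.~7]{Chou}}]\label{cor:thr}
Let $(K_{l,d})_{l\in\cL,d\in\cD}$ be independent uniform bits, and set $X_l=(K_{l,d})_{d\in\cD}$ and $Y_d=(K_{l,d})_{l\in\cL}$. For integers $1\leq z<t\leq L$, let $\bA$ consist of the sets of size at least $t$, and $\bU$ of the sets of size at most $z$. Then $\mathcal{C}(\bA,\bU)=[0,t-z]^D$.
\end{cor}

Both corollaries are derived in Section~\ref{sec:cap}.

\section{Achievability proofs}\label{sec:ach}

\subsection{Proof of Theorem~\ref{th:in}}\label{sec:pin}

The proof consists of two applications of the next lemma.

\begin{lem}[Hashing attains the minimum cut]\label{lem:cut}
Let $(Y_\cD^n,Z^n)$ consist of $n$ independent copies of a tuple $(Y_\cD,Z)$ with finite alphabet, and fix $(r_d)_{d\in\cD}\in\mathbb{R}_+^D$. Let $F_1,\dots,F_D$ be random functions with finite ranges, independent of each other and of $(Y_\cD^n,Z^n)$, such that $\mathbb{P}[F_d(y)=F_d(y')]\leq2^{-nr_d}$ for any two distinct values $y,y'$ of $Y_d^n$. If
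\[
c(\cS)\triangleq H(Y_\cS|Z)+r_{\cS^c},\qquad\cS\subseteq\cD,
\]
has a unique minimizer $\cV$, then $K\triangleq(F_d(Y_d^n))_{d\in\cD}$ satisfies
\[
H(K|Z^nF_\cD)\geq n\,c(\cV)-o(1).
\]
\end{lem}
\begin{proof}
Given in the Appendix.
\end{proof}

\subsubsection{Coding scheme}

Fix $\epsilon>0$ and define the secret and message rates
\[
\rho_d\triangleq\max(R_d-\epsilon,0),\qquad\rho'_d\triangleq R'_d+\delta_d,
\]
where the $\delta_d$ are positive and $\delta_\cD<\epsilon$. We choose the $\delta_d$ so that, for each $\cU\in\bU$, the numbers
\[
c_\cU(\cS)\triangleq H(Y_\cS|X_\cU)+\rho_{\cS^c}+\rho'_{\cS^c},\qquad\cS\subseteq\cD,
\]
are distinct. This is possible because it excludes only finitely many hyperplanes.

Draw all the encoders independently. The map $f_d$ is a uniformly random function into $\llbracket1,2^{n\rho'_d}\rrbracket$, and $g_d$ is a uniformly random function into $\llbracket1,2^{n\rho_d}\rrbracket$. Let $\Phi$ denote the collection of these functions. A set $\cA\in\bA$ decodes by finding a most likely value of $Y_\cD^n$ given $(M_\cD,X_\cA^n)$ and applying the maps $g_d$ to it.

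\subsubsection{Coding scheme analysis}

\paragraph{Reliability}
For $\cA\in\bA$, use Lemma~\ref{lem:cut} with $Z=X_\cA$, $F_d=f_d$, and $r_d=\rho'_d$. For $\cS\neq\cD$, applying \eqref{eq:A} to $\cS^c$ gives
\[
c(\cS)-c(\cD)=\rho'_{\cS^c}-H(Y_{\cS^c}|Y_\cS X_\cA)>0.
\]
The minimizer is thus $\cD$. Since the $g_d$ are independent of the source and of the $f_d$, the lemma gives $H(M_\cD|X_\cA^n\Phi)\geq nH(Y_\cD|X_\cA)-o(1)$. As $M_\cD$ is a function of $(Y_\cD^n,\Phi)$,
\begin{align}
H(Y_\cD^n|M_\cD X_\cA^n\Phi)&=nH(Y_\cD|X_\cA)-H(M_\cD|X_\cA^n\Phi)\nonumber\\
&\leq o(1).\label{eq:avrel}
\end{align}

\paragraph{Security and uniformity}
For $\cU\in\bU$, let $\cV$ be the minimizer of $c_\cU$. If a set $\cS$ contains some $d$ with $\rho_d>0$, then \eqref{eq:U} gives
\[
\rho_\cS+\rho'_\cS\leq R_\cS-\epsilon+R'_\cS+\delta_\cD<H(Y_\cS|X_\cU),
\]
that is, $c_\cU(\cS)>c_\cU(\emptyset)$. Hence $\rho_\cV=0$. In particular, $\cV$ is empty when all the $\rho_d$ are positive. We have
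\begin{align}
&H(S_\cD|M_\cD X_\cU^n\Phi)\nonumber\\
&=H(M_\cD S_\cD|X_\cU^n\Phi)-H(M_\cD|X_\cU^n\Phi)\nonumber\\
&\stackrel{(a)}{\geq}n\,c_\cU(\cV)-H(M_\cD|X_\cU^n\Phi)-o(1)\nonumber\\
&\stackrel{(b)}{\geq}n\,c_\cU(\cV)-nH(Y_\cV|X_\cU)-n\rho'_{\cV^c}-o(1)\nonumber\\
&\stackrel{(c)}{=}\log N-o(1).\label{eq:avsec}
\end{align}
Here $(a)$ is Lemma~\ref{lem:cut} with $Z=X_\cU$, $F_d=(f_d,g_d)$, and $r_d=\rho_d+\rho'_d$. Step $(b)$ holds because $M_\cV$ is a function of $(Y_\cV^n,\Phi)$ and $H(M_{\cV^c})\leq n\rho'_{\cV^c}+o(1)$. Step $(c)$ holds because $n\rho_{\cV^c}=n\rho_\cD=\log N-o(1)$.

\subsubsection{Choice of the encoders}

For each value of $\Phi$, form the sum of non-negative terms
\[
\sum_{\cA\in\bA}H(Y_\cD^n|M_\cD X_\cA^n)+\sum_{\cU\in\bU}\bigl[\log N-H(S_\cD|M_\cD X_\cU^n)\bigr].
\]
By \eqref{eq:avrel} and \eqref{eq:avsec}, its average over $\Phi$ tends to zero. For each $n$, fix encoders for which the sum is at most its average. Then \eqref{eq:index} holds for every $\cU\in\bU$. Moreover, since $1-u\leq-\log u$ on $(0,1]$, the decoder of $\cA$ errs with probability at most
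\[
\E\bigl[1-p(Y_\cD^n|M_\cD,X_\cA^n)\bigr]\leq H(Y_\cD^n|M_\cD X_\cA^n)\to0.
\]
So $(\rho_d)_{d\in\cD}$ is achievable, and letting $\epsilon\to0$ proves the theorem. \hfill$\blacksquare$

\begin{rem}
Every $o(1)$ above is exponentially small in $n$, so the same is true of the quantities in \eqref{eq:rel}--\eqref{eq:uni}. Also, only the independence and the collision probabilities of the encoders were used, so they may be drawn from any two-universal families~\cite{CW}.
\end{rem}

\subsection{Proof of Theorem~\ref{th:aon}}\label{sec:paon}

For any $Z$ and any $\cS\subseteq\cD$,
\begin{equation}\label{eq:chain}
H(Y_\cS|Y_{\cS^c}Z)\leq\sum_{d\in\cS}H(Y_d|Y_{1:d-1}Z)\leq H(Y_\cS|Z).
\end{equation}
To see this, expand the two outer entropies by the chain rule in increasing order of $d$, and use that conditioning reduces entropy.

We apply Theorem~\ref{th:in} with the Slepian--Wolf corner point
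\[
R'_d\triangleq H(Y_d|Y_{1:d-1}X_\cL).
\]
Taking $Z=X_\cL$ in \eqref{eq:chain} gives both \eqref{eq:A} and $R'_\cS\leq H(Y_\cS|X_\cL)$. It remains to check \eqref{eq:U} for $\cU\subsetneq\cL$. Under \eqref{eq:joint},
\[
R_\cS+R'_\cS\leq I(Y_\cS;X_\cL|X_\cU)+H(Y_\cS|X_\cL)=H(Y_\cS|X_\cU).
\]
Under \eqref{eq:succ}, we have $R_d+R'_d\leq H(Y_d|Y_{1:d-1}X_\cU)$ for every $d$. Summing over $d\in\cS$ and taking $Z=X_\cU$ in \eqref{eq:chain} gives \eqref{eq:U} again. \hfill$\blacksquare$

\section{Converse proof}\label{sec:conv}

We prove Theorem~\ref{th:out} by the argument of~\cite{Chou}, which is already short. For an achievable tuple,
\begin{align*}
nR_\cS&\stackrel{(a)}{\leq}H(S_\cS|M_\cD X_\cU^n)+o(1)\\
&\stackrel{(b)}{\leq}I(S_\cS;X_\cA^n|M_\cD X_\cU^n)+o(n)\\
&\stackrel{(c)}{\leq}I(S_\cS M_\cS;X_\cA^nM_{\cS^c}|X_\cU^n)+o(n)\\
&\stackrel{(d)}{\leq}nI(Y_\cS;X_\cA Y_{\cS^c}|X_\cU)+o(n).
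\end{align*}
Step $(a)$ follows from \eqref{eq:index} and $H(S_{\cS^c})\leq nR_{\cS^c}+o(1)$, step $(b)$ from \eqref{eq:rel} and Fano's inequality, and step $(c)$ from the chain rule. Step $(d)$ holds because $(S_d,M_d)$ is a function of $Y_d^n$ and the source is memoryless. Dividing by $n$ gives the bound, which passes to the closure. \hfill$\blacksquare$

\section{Proof of the capacity results}\label{sec:cap}

For Corollary~\ref{cor:one}, note that \eqref{eq:joint} and Theorem~\ref{th:out} coincide when $D=1$.

In the setting of Corollary~\ref{cor:thr}, counting the unknown key bits gives
\begin{align*}
H(Y_\cS|Y_{\cS^c}X_\cA)&=|\cS|(L-|\cA|),\\
H(Y_\cS|X_\cU)&=|\cS|(L-|\cU|).
\end{align*}
Theorem~\ref{th:in} therefore applies with $R'_d=L-t$ and any $R_d\in[0,t-z]$. Conversely, Theorem~\ref{th:out} with $\cS=\{d\}$, $\cU\subset\cA$, $|\cU|=z$, and $|\cA|=t$ gives $R_d\leq(L-z)-(L-t)=t-z$. \hfill$\blacksquare$

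\section{Concluding remarks}\label{sec:concl}

The three inner bounds of~\cite{Chou} follow from one coding scheme and one entropy inequality. Reliability and security differ only in which cut is smallest. The extension to chosen secrets in~\cite[Sec.~VIII]{Chou} uses only \eqref{eq:rel}--\eqref{eq:uni}, so it applies to our strategies unchanged. We have not closed the gap between Theorems~\ref{th:in} and~\ref{th:out} for general access structures.

\appendix[Proof of Lemma~\ref{lem:cut}]

For $\cS\subseteq\cD$, define the positive random variable
\[
T_\cS\triangleq p(Y_\cS^n|Z^n)\,2^{-nr_{\cS^c}},
\]
with $p(Y_\emptyset^n|Z^n)=1$, so that $\E[-\log T_\cS]=n\,c(\cS)$. Given $(Z^n,F_\cD)$, the conditional probability of the observed value of $K$ is
\[
P\triangleq\sum_{y_\cD^n}p(y_\cD^n|Z^n)\prod_{d\in\cD}\mathds{1}\{F_d(y_d^n)=F_d(Y_d^n)\}.
\]
Fix $(Y_\cD^n,Z^n)$ and group the terms by the set $\cS=\{d:y_d^n=Y_d^n\}$. In group $\cS$, the product of indicators has mean at most $2^{-nr_{\cS^c}}$, and the weights $p(y_\cD^n|Z^n)$ add up to at most $p(Y_\cS^n|Z^n)$. Hence $\E[P|Y_\cD^n,Z^n]\leq\sum_\cS T_\cS$, and
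\begin{align*}
H(K|Z^nF_\cD)&=\E[-\log P]\\
&\stackrel{(a)}{\geq}\E\Bigl[-\log\sum_{\cS\subseteq\cD}T_\cS\Bigr]\\
&\stackrel{(b)}{\geq}n\,c(\cV)-\sum_{\cS\neq\cV}\E\Bigl[\log\Bigl(1+\frac{T_\cS}{T_\cV}\Bigr)\Bigr].
\end{align*}
Here $(a)$ is Jensen's inequality conditionally on $(Y_\cD^n,Z^n)$. In $(b)$ we factor out $T_\cV$ and use $1+\sum_it_i\leq\prod_i(1+t_i)$ for $t_i\geq0$.

Fix $\cS\neq\cV$. The ratio $T_\cS/T_\cV$ is a product of $n$ independent copies of a positive random variable $W$ that takes finitely many values and satisfies $\E[\log W]=c(\cV)-c(\cS)<0$. The function $s\mapsto\E[W^s]$ equals $1$ at $s=0$ and has a negative derivative there, so $\E[W^s]<1$ for some $s\in(0,1]$. For $t\geq0$ we have $s\ln(1+t)\leq\ln(1+t^s)\leq t^s$, and therefore
\[
\E\Bigl[\log\Bigl(1+\frac{T_\cS}{T_\cV}\Bigr)\Bigr]\leq\frac{(\E[W^s])^n}{s\ln2}\to0.
\]
\hfill$\blacksquare$

\end{document}
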